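\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ph}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\bigl\langle #1\,\big|\,#2\bigr\rangle}

\begin{document}

\title{$H$-distributions --- a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $H$-distributions of Antoni\'c and Mitrovi\'c by freezing the
test function on small cubes. The proof needs no commutation lemma, no
interpolation and no kernel theorem. It covers all exponents $q\geq p'$, and
shows that the order is zero in $x$ and at most $[d/2]+1$ in $\xi$.
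\end{abstract}

\maketitle

\section{Introduction}

A weakly convergent sequence may fail to converge strongly because it
oscillates or concentrates. In $L^2$, the positions and directions in which
this happens are recorded by the {\sl $H$-measures}\/ of Tartar \cite{Tar}, or
{\sl microlocal defect measures}\/ of G\'erard \cite{Ger}.

Write $\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$, let $\bar\F$ be the
inverse transform, and put $\ip fg=\int_{\R^d}f\bar g\,dx$. A function $\psi$
on $S^{d-1}$ will be identified with its extension $\psi(\xi/|\xi|)$, and
$\A_\psi u:=\bar\F(\psi\hat u)$. The $L^2$ result is as follows.

\begin{theorem}[\cite{Tar,Ger}]\label{tL2}
Let $u_n,v_n\rightharpoonup0$ in $L^2(\R^d)$. Along a subsequence there is a
complex Radon measure $\mu$ on $\R^d\times S^{d-1}$ with
$$
\lim_{n'}\ip{\A_\psi(\ph_1u_{n'})}{\ph_2v_{n'}}
 =\langle\mu,\ph_1\bar\ph_2\psi\rangle
$$
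for all $\ph_1,\ph_2\in C_0(\R^d)$ and $\psi\in C(S^{d-1})$.
\end{theorem}

Antoni\'c and Mitrovi\'c \cite{AM} extended this to sequences in $L^p$ and
$L^q$, where $1<p<\infty$ and $q\geq p'=p/(p-1)$; for a related $L^p$ tool see
\cite{Rin}. The very statement of their theorem requires $\A_\psi$ to act on
$L^p$. This is guaranteed by the classical multiplier theorem
\cite[Ch.~IV, \S3.2]{Ste}, which we quote as they do. Throughout,
$\kappa=[d/2]+1$.

\begin{theorem}[H\"ormander--Mikhlin]\label{tHM}
Suppose that $\phi\in C^\kappa(\R^d\setminus\{0\})$ and that
$|\partial^\alpha\phi(\xi)|\leq N|\xi|^{-|\alpha|}$ for $|\alpha|\leq\kappa$.
For $1<p<\infty$, the map $f\mapsto\bar\F(\phi\hat f)$ extends from
$\mathcal S(\R^d)$ to an operator on $L^p(\R^d)$ of norm at most $C_pN$, where
$C_p$ depends only on $p$ and $d$.
\end{theorem}

With $\|\psi\|_{C^\kappa}:=\max_{|\alpha|\leq\kappa}\max_{|\xi|=1}
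|\partial^\alpha\psi(\xi)|$, homogeneity gives
\begin{equation}\label{HM}
\|\A_\psi f\|_p\leq C_p\|\psi\|_{C^\kappa}\|f\|_p\;,
\qquad\psi\in C^\kappa(S^{d-1})\;.
\end{equation}

Starting from \eqref{HM}, the construction in \cite{AM} has three stages.
Tartar's First commutation lemma is carried from $L^2$ to other exponents by
interpolation (see also \cite{AMM}), to show that the limit depends only on the
product $\ph_1\bar\ph_2$ and on $\psi$. A limiting bilinear form is then
extracted over an exhaustion of $\R^d$. Finally, the Schwartz kernel theorem
turns that form into a distribution. The Sobolev space variant \cite{APV} also
rests on the kernel theorem. So does the refinement by Antoni\'c, Erceg and
Mi\v sur \cite{AEM} (see \cite[Appendix 1]{AMP}), who prove an anisotropic
kernel theorem and deduce that the order is zero in $x$ and finite in $\xi$.

We bypass the bilinear form. Instead we write down sums over small cubes which
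act, from the outset, on functions of both $x$ and $\xi$. One application of
H\"older's inequality shows both that these functionals are bounded and that
their limit is the right one. Apart from \eqref{HM}, all we need to know about
$\A_\psi$ is that, for smooth $\psi$, its kernel is continuous away from the
origin, and we prove that below.

The ingredients have a history. Freezing coefficients on a fine partition, for
operators which are compact between separated sets, is the idea behind
Simonenko's local principle \cite{Sim} and Kasparov's lemma
\cite[Ch.~5]{HR}. For $H$-distributions, the closest work is that of Lazar and
Mitrovi\'c \cite{LM} and of Mi\v sur and Mitrovi\'c \cite{MM}. For $1/p+1/q<1$
they extend a previously constructed bilinear form to a Bochner space. The proof
in \cite{MM} assigns different symbols to disjoint sets and combines H\"older's
inequality with the commutation lemma; for $q=p'$ that paper falls back on the
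kernel theorem. Our estimate \eqref{holder} is of the same kind. What we add is
its use to \emph{define} the $H$-distribution, which makes the other stages
unnecessary and includes the case $q=p'$.

The theorem is stated in Section 2 and proved in Section 3. Section 4 contains
two by-products, neither of which is used in the proof.

\section{The existence of $H$-distributions}

Let $X=C_0(\R^d;C^\kappa(S^{d-1}))$ be the Banach space of continuous maps
$x\mapsto\Phi(x,\cdot)\in C^\kappa(S^{d-1})$ vanishing at infinity, with the norm
$$
\|\Phi\|_X=\sup_{x\in\R^d}\|\Phi(x,\cdot)\|_{C^\kappa}\;.
$$
It is separable, since
$\Phi\mapsto(\partial^\alpha_\xi\Phi)_{|\alpha|\leq\kappa}$ embeds it
isometrically in a finite power of $C_0(\R^d\times S^{d-1})$. Let $X_c$ be the
subspace of compactly supported elements. It contains
$C_c^\infty(\R^d\times S^{d-1})$, as well as every product $\ph(x)\psi(\xi)$
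with $\ph\in C_c(\R^d)$ and $\psi\in C^\kappa(S^{d-1})$.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $p'\leq q\leq\infty$. Suppose that $u_n\rightharpoonup0$ in
$L^p(\R^d)$ and that $(v_n)$ is bounded in $L^q(\R^d)$. Then there are
subsequences $(u_{n'})$, $(v_{n'})$ and a distribution
$\mu\in\mathcal D'(\R^d\times S^{d-1})$, of order at most $\kappa$, such that
\begin{equation}\label{limit}
\lim_{n'}\ip{\A_\psi(\ph_1u_{n'})}{\ph_2v_{n'}}
=\lim_{n'}\ip{\ph_1u_{n'}}{\A_{\bar\psi}(\ph_2v_{n'})}
=\langle\mu,\ph_1\bar\ph_2\psi\rangle
\end{equation}
for all $\ph_1,\ph_2\in C_c(\R^d)$ and $\psi\in C^\kappa(S^{d-1})$. More
precisely, $\mu$ is a linear functional on $X_c$, and for each compact
$K\subseteq\R^d$ there is a constant $M_K$ with
\begin{equation}\label{order}
|\langle\mu,\Phi\rangle|\leq M_K\|\Phi\|_X
\qquad\text{whenever }\supp\Phi\subseteq K\times S^{d-1}\;.
\end{equation}
\end{theorem}

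This contains the main theorem of \cite{AM}, where $(v_n)$ is assumed to
converge weakly and is therefore bounded. The functional $\mu$ is the
\emph{$H$-distribution} of the two subsequences.

\begin{remark}\label{rorder}
The norm of $X$ involves no derivatives in $x$ and at most $\kappa$ in $\xi$.
Hence any linear functional satisfying \eqref{order} restricts to a distribution
of order at most $\kappa$; in the notation of \cite{AEM,AMP} it belongs to
$\mathcal D'_{0,\kappa}$. This distribution determines the right-hand side of
\eqref{limit}: approximate $\ph_1\bar\ph_2$ uniformly by smooth functions
supported in a fixed compact set, and $\psi$ in $C^\kappa$ by smooth functions.
\end{remark}

\section{Proof of Theorem \ref{main}}

We first check that separated sets do not interact in the limit.

\begin{lemma}\label{far}
Let $K,L\subseteq\R^d$ be disjoint compact sets and $\psi\in C^\kappa(S^{d-1})$.
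If $f_n\rightharpoonup0$ in $L^p(\R^d)$ and every $f_n$ vanishes outside $K$,
then $\|\A_\psi f_n\|_{L^p(L)}\to0$.
\end{lemma}

\begin{proof}
Since $(f_n)$ is bounded, \eqref{HM} and density allow us to take
$\psi\in C^\infty(S^{d-1})$. Then the tempered distribution $k=\bar\F\psi$ is a
continuous function away from the origin. Indeed, let
$\theta\in C_c^\infty(\R^d)$ equal $1$ near $0$. Both $\theta\psi$ and
$\Delta^d((1-\theta)\psi)$ are integrable, the latter being smooth and
$O(|\xi|^{-2d})$. So $\bar\F(\theta\psi)$ and $|x|^{2d}\bar\F((1-\theta)\psi)$
are continuous. It follows that
$$
\A_\psi f_n(x)=\int_Kk(x-y)f_n(y)\,dy\qquad\text{for a.e. }x\in L
$$
(apply $\A_\psi f=k*f$ to mollifications of $f_n$, and pass to the limit by
\eqref{HM}). As $k$ is bounded on $L-K$, these integrals are bounded uniformly
in $n$ and $x\in L$. For each $x\in L$ they tend to zero by weak convergence.
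The dominated convergence theorem gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The identity $\ip{\A_\psi f}{g}=\ip{f}{\A_{\bar\psi}g}$ holds for Schwartz
functions by Plancherel's theorem, and hence for $f\in L^p$, $g\in L^{p'}$ by
\eqref{HM} and density. Thus the two sequences in \eqref{limit} coincide, and we
consider only the first.

We may assume that $q=p'$. Indeed, with $w(x)=e^{-|x|^2}$ the sequence $(wv_n)$
is bounded in $L^{p'}$ by H\"older's inequality. If $\tilde\mu$ satisfies the
theorem for $(u_n)$ and $(wv_n)$, then
$\langle\mu,\Phi\rangle:=\langle\tilde\mu,\Phi/w\rangle$ satisfies it for
$(u_n)$ and $(v_n)$, because $\ph_2v_n=(\ph_2/w)\,wv_n$.

\smallskip
\noindent\emph{Construction of $\mu$.}
For $m\in\N$, partition $\R^d$ into a grid $\mathcal Q_m$ of half-open cubes of
side $1/m$. For $Q\in\mathcal Q_m$, let $x_Q$ be its centre and $Q^*$ the
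concentric open cube of side $3/m$. No point lies in more than $3^d$ of the
cubes $Q^*$, so H\"older's inequality for sums gives
\begin{equation}\label{holder}
C_p\sum_{Q\in\mathcal Q_m}\|u_n\|_{L^p(Q)}\|v_n\|_{L^{p'}(Q^*)}
\leq3^{d/p'}C_p\|u_n\|_p\|v_n\|_{p'}\leq M\;,
\end{equation}
with $M$ independent of $m$ and $n$. Denoting characteristic functions by
$\chi$, define
\begin{equation}\label{def}
\langle\mu_{m,n},\Phi\rangle:=\sum_{Q\in\mathcal Q_m}
\ip{\A_{\Phi(x_Q,\cdot)}(\chi_Qu_n)}{\chi_{Q^*}v_n}\;,\qquad\Phi\in X\;.
\end{equation}
By \eqref{HM} and \eqref{holder}, the series converges absolutely and
$\|\mu_{m,n}\|_{X'}\leq M$. Since $X$ is separable, closed balls of $X'$ are
weakly-$*$ sequentially compact. The diagonal procedure yields one subsequence
$(n')$ such that $\mu_{m,n'}\overset{*}{\rightharpoonup}\mu_m$ for every $m$.
Along a subsequence $(m')$ we then have
$\mu_{m'}\overset{*}{\rightharpoonup}\mu$, with $\|\mu\|_{X'}\leq M$. This gives
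\eqref{order} and, by Remark \ref{rorder}, the bound on the order.

\smallskip
\noindent\emph{Identification of the limit.}
Fix $\ph_1,\ph_2,\psi$, and put $\Phi=\ph_1\bar\ph_2\psi$,
$$
I_n=\ip{\A_\psi(\ph_1u_n)}{\ph_2v_n}\;,\qquad
J_{m,n}=\sum_{Q\in\mathcal Q_m}
\ip{\A_\psi(\ph_1\chi_Qu_n)}{\ph_2\chi_{Q^*}v_n}\;.
$$
For fixed $m$ we have
\begin{equation}\label{off}
I_n-J_{m,n}=\sum_{Q\in\mathcal Q_m}
\ip{\A_\psi(\ph_1\chi_Qu_n)}{\ph_2(1-\chi_{Q^*})v_n}\longrightarrow0
\qquad(n\to\infty)\;.
\end{equation}
Indeed, only the finitely many cubes meeting $\supp\ph_1$ contribute. Each term
tends to zero by Lemma \ref{far} with $K=\overline Q$ and
$L=\supp\ph_2\setminus Q^*$, since $(v_n)$ is bounded in $L^{p'}$.

If in each term of $J_{m,n}$ we replace $\ph_1$ and $\ph_2$ by the constants
$\ph_1(x_Q)$ and $\ph_2(x_Q)$, we obtain exactly
$\langle\mu_{m,n},\Phi\rangle$. By uniform continuity there are numbers
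$\omega_m\to0$ such that $|\ph_i-\ph_i(x_Q)|\leq\omega_m$ on $Q^*$, for $i=1,2$
and all $Q\in\mathcal Q_m$. Making the two replacements one at a time, and
using \eqref{HM} and \eqref{holder} again, we get for every $n$
\begin{equation}\label{freeze}
|J_{m,n}-\langle\mu_{m,n},\Phi\rangle|
\leq M\|\psi\|_{C^\kappa}\bigl(\|\ph_1\|_\infty+\|\ph_2\|_\infty\bigr)\omega_m
=:\varepsilon_m\;.
\end{equation}
From \eqref{off} and \eqref{freeze}, for every $m$,
$$
\limsup_{n'}|I_{n'}-\langle\mu,\Phi\rangle|
\leq\varepsilon_m+|\langle\mu_m-\mu,\Phi\rangle|\;.
$$
The right-hand side tends to zero along $(m')$, which proves \eqref{limit}.
\end{proof}

\begin{remark}
For $p=2$, Plancherel's theorem gives \eqref{HM} with $0$ in place of $\kappa$.
Taking $q=2$ and $X=C_0(\R^d\times S^{d-1})$, the same proof produces a bounded
Radon measure. Since $C_c(\R^d)$ is dense in $C_0(\R^d)$, it proves Theorem
\ref{tL2} as well.
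\end{remark}

\section{Some consequences}

The commutation property from which the earlier proofs start (cf.\
\cite{Tar,AMM}) now follows, in its local form, from the theorem.

\begin{corollary}
For $b,\ph_1,\ph_2\in C_c(\R^d)$ and $\psi\in C^\kappa(S^{d-1})$, the operator
$T=\bar\ph_2(\A_\psi b-b\A_\psi)\ph_1$ is compact on $L^p(\R^d)$, $1<p<\infty$.
\end{corollary}

\begin{proof}
Let $u_n\rightharpoonup0$ in $L^p$, and choose $v_n$ with $\|v_n\|_{p'}\leq1$
such that
$$
\|Tu_n\|_p=\ip{Tu_n}{v_n}
=\ip{\A_\psi(b\ph_1u_n)}{\ph_2v_n}-\ip{\A_\psi(\ph_1u_n)}{\bar b\ph_2v_n}\;.
$$
By Theorem \ref{main}, every subsequence has a further subsequence along which
both terms on the right tend to $\langle\mu,b\ph_1\bar\ph_2\psi\rangle$. Hence
$Tu_n\to0$, and $T$ is compact because $L^p$ is reflexive.
\end{proof}

Formula \eqref{def} also gives a counterpart, for $q=p'$, of the Bochner space
extension in \cite{LM,MM}. Lebesgue measure is replaced by a measure that allows
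for concentrations.

\begin{corollary}
Let $q=p'$, and let $\mu$ be as constructed above. Pass to a further subsequence
so that $|u_{n'}|^p\,dx$ and $|v_{n'}|^{p'}dx$ converge vaguely to measures
$\lambda$ and $\nu$. For $\Phi\in X_c$ and
$h(x)=\|\Phi(x,\cdot)\|_{C^\kappa}$ we have
$$
|\langle\mu,\Phi\rangle|\leq3^{d/p'}C_p
\Bigl(\int h\,d\lambda\Bigr)^{1/p}\Bigl(\int h\,d\nu\Bigr)^{1/p'}\;.
$$
In particular, $\mu$ extends to a bounded functional on
$L^1(\lambda+\nu;C^\kappa(S^{d-1}))$.
\end{corollary}

\begin{proof}
As $h\in C_c(\R^d)$, there are $\delta_m\to0$ such that $h(x_Q)\leq h+\delta_m$
on $Q^*$ for all $Q\in\mathcal Q_m$. By \eqref{HM} and H\"older's inequality,
\begin{align*}
|\langle\mu_{m,n},\Phi\rangle|
&\leq C_p\sum_{Q\in\mathcal Q_m}h(x_Q)\|u_n\|_{L^p(Q)}\|v_n\|_{L^{p'}(Q^*)}\\
&\leq C_p\Bigl(\int(h+\delta_m)|u_n|^p\,dx\Bigr)^{1/p}
\Bigl(3^d\int(h+\delta_m)|v_n|^{p'}dx\Bigr)^{1/p'}\;.
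\end{align*}
Let $n\to\infty$ along $(n')$, and then $m\to\infty$ along $(m')$. The last
assertion follows because $X_c$ is dense in
$L^1(\lambda+\nu;C^\kappa(S^{d-1}))$.
\end{proof}

\end{document}
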